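# A short proof of the time-domain impedance approximation for strongly absorbing obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and L. V. Nguyen proved that, in the wave equation, a star-shaped obstacle with absorption $\varepsilon^{-2}$ can be replaced by a Dirichlet condition with error $O(\varepsilon)$, or by a half-derivative impedance condition with error $O(\varepsilon^2)$. We give a short proof based on completing a square and on reciprocity. It applies to every smooth bounded obstacle, in every dimension, and needs no spatial derivatives of the source.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with smooth boundary $\Gamma$. Put $D=\mathbb R^d\setminus\overline\Omega$, and let $n$ be the unit normal on $\Gamma$ pointing into $\Omega$. Let $0<\varepsilon\le1$. Given a real source $f$ on $\mathbb R_+\times D$, extended by zero, the exact field solves
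$$
\partial_t^2u^\varepsilon-\Delta u^\varepsilon+\varepsilon^{-2}\mathbf 1_\Omega\,\partial_tu^\varepsilon=f\qquad\text{in }\mathbb R_+\times\mathbb R^d .
$$
Its approximations $u_\ell$ of orders $\ell=0,1$ solve $\partial_t^2u_\ell-\Delta u_\ell=f$ in $\mathbb R_+\times D$, with
$$
u_0=0,\qquad \partial_nu_1+\varepsilon^{-1}k*\partial_tu_1=0\qquad\text{on }\mathbb R_+\times\Gamma .
$$
Here $k(t)=(\pi t)^{-1/2}$ for $t>0$, and $*$ is convolution in time. All initial data are zero, and functions of time are extended by zero to $t<0$.

The three problems have the common weak form
$$
\frac{d^2}{dt^2}\int_O uw+\int_O\nabla u\cdot\nabla w+\frac d{dt}\,b(u,w)=\int_Dfw\qquad\text{for all }w\in X,
\tag{1}
$$
with the following choices.

| solution | $O$ | $X$ | $b(u,w)$ |
|---|---|---|---|
| $u^\varepsilon$ | $\mathbb R^d$ | $H^1(\mathbb R^d)$ | $\varepsilon^{-2}\int_\Omega uw$ |
| $u_0$ | $D$ | $H^1_0(D)$ | $0$ |
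| $u_1$ | $D$ | $H^1(D)$ | $\varepsilon^{-1}\int_\Gamma(k*u)\,w$ |

A *weak solution* is a function $u\in L^\infty_{\rm loc}([0,\infty);X)$ with $\partial_tu\in L^\infty_{\rm loc}([0,\infty);L^2(O))$ that satisfies (1) in distributions on $t>0$ and has $u(0)=\partial_tu(0)=0$.

The function $b(u,w)$ is continuous in $t$ and vanishes at $t=0$. Hence (1) makes $\frac d{dt}\int_Ouw$ continuous up to $t=0$, which gives meaning to the condition $\partial_tu(0)=0$. It also follows that the extension of $u$ by zero satisfies (1) on all of $\mathbb R$.

### Previous results

The reference result is due to Nguyen and Nguyen [8, Theorem 1]. For $d=2,3$ and compactly supported $f\in L^2$, they prove that $u_0$ and $u_1$ exist, are unique, and have energy at most $Ct\|f\|^2_{L^2((0,t)\times D)}$ at time $t$. If moreover $\Omega$ is star-shaped and $f\in C_c^\infty((0,\infty)\times(B_{R_0}\cap D))$, they prove, for every $t>0$ and $K\Subset D$, that
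$$
\|u^\varepsilon-u_\ell\|_{L^\infty(0,t;H^1(K))}\le C(t,K,R_0,\Omega)\,\varepsilon^{\ell+1}\|f\|_{H^m(\mathbb R_+\times\mathbb R^d)} .
\tag{2}
$$
Here $m=13$ for $\ell=0$ and $m=16$ for $\ell=1$. These values drop to $8$ and $9$ if the constant may depend on the distance from the source to $\Omega$.

Their proof builds on the fixed-frequency boundary-layer expansion of Haddar, Joly and Nguyen [7]. It tracks that expansion to second order, splits the real frequencies into three ranges, and uses radiation conditions, compactness arguments, Morawetz multipliers and an estimate of Hörmander. I know of no other proof of (2).

Banjai, Lubich and Nick [3] later used the Laplace transform to treat well-posedness and discretization for a class of boundary conditions that includes the one for $u_1$. They take the impedance model as given. For related stationary large-coupling limits, see [6] (boundary layers), [1] (pseudodifferential operators) and [4] (the Robin-to-Dirichlet limit).

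### The result

Write $\|\cdot\|_O$ for the norm of $L^2(O)$, and let $\delta(x)=\min\{1,\operatorname{dist}(x,\Gamma)\}$. From now on, $C$ denotes constants that depend only on $\Omega$.

**Theorem.**

**(a)** *For $f\in L^2(\mathbb R_+\times D)$, each of the three problems has a unique weak solution $u$, and*
$$
\|\partial_tu(t)\|_O^2+\|\nabla u(t)\|_O^2\le4t\,\|f\|^2_{L^2((0,t)\times D)}\qquad\text{for all }t\ge0 .
\tag{3}
$$

**(b)** *For $f\in C_c^\infty((0,\infty);L^2(D))$ and all $t\ge0$,*
$$
\begin{aligned}
\|(u^\varepsilon-u_0)(t)\|_{H^1(D)}&\le Ce^t\,\varepsilon\,\|\partial_t^4f\|_{L^2(\mathbb R_+\times D)},\\
\|(u^\varepsilon-u_1)(t)\|_D+\|\delta\,\nabla(u^\varepsilon-u_1)(t)\|_D&\le Ce^t\,\varepsilon^2\,\|\partial_t^6f\|_{L^2(\mathbb R_+\times D)} .
\end{aligned}
$$

Since $\delta$ has a positive lower bound on each $K\Subset D$, this contains all of [8, Theorem 1], with $m=4$ and $m=6$ in (2). It also removes star-shapedness, the restriction on the dimension, and all spatial smoothness of $f$. The estimates are global in $D$.

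The main novelty is the comparison argument in Section 3. After a Laplace transform, the bilinear forms of the exact and the order-one problems differ by a form $q$ on $\Omega$. Completing a square gives $|q(u,w)|\le[u][w]$ for an explicit seminorm. This seminorm is $O(\varepsilon)$ on the exact solution and on a suitable extension of the order-one solution. Reciprocity expresses the error as $q$ evaluated on two such functions, so the error is $O(\varepsilon^2)$. This replaces the recursive expansion, the frequency splitting and the stability analysis of [8].

The individual devices are classical. Coercivity for complex frequencies goes back to Bamberger and Ha Duong [2]. The exponential used to extend solutions into $\Omega$ is the usual skin-effect profile, as in [7]. The completed square is of the kind used in the ground-state substitution, and the duality step is in the spirit of the Aubin–Nitsche trick.

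Besides the Lax–Milgram, trace, divergence and Plancherel theorems, we use two textbook facts about smooth open sets with bounded boundary.

* **Extension** [5, Theorem 9.7]. There is a linear extension operator $H^1(D)\to H^1(\mathbb R^d)$ that is bounded for both the $L^2$ and the $H^1$ norms.
* **Dirichlet regularity** [5, Theorem 9.25]. If $v\in H_0^1(D)$ and $\Delta v\in L^2(D)$, then $v\in H^2(D)$ and $\|v\|_{H^2(D)}\le C\|v-\Delta v\|_D$.

## 2. The transformed problems

Let $\operatorname{Re}s\ge1$ and $\mu=\sqrt s/\varepsilon$, with the principal square root. Then $|s|\ge1$ and $1\le|\mu|\le2\operatorname{Re}\mu$. On complex-valued functions, define the symmetric **bilinear** forms
$$
a_O(u,w)=\int_O(\nabla u\cdot\nabla w+s^2uw),
$$
$$
A(u,w)=a_{\mathbb R^d}(u,w)+\mu^2\int_\Omega uw,\qquad R(u,w)=a_D(u,w)+\mu\int_\Gamma uw,
$$
and the norms
$$
\|u\|_{s,O}^2=\|\nabla u\|_O^2+|s|^2\|u\|_O^2,\qquad N(u)^2=\|u\|_{s,\mathbb R^d}^2+|\mu|^2\|u\|_\Omega^2 .
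$$
We have
$$
\operatorname{Re}\big(\bar s\,a_O(u,\bar u)\big)=(\operatorname{Re}s)\|u\|_{s,O}^2,\qquad \bar s\mu^2=|s||\mu|^2,\qquad \operatorname{Re}(\bar s\mu)=|s|\operatorname{Re}\mu>0 .
$$
Thus $\bar sA$ and $\bar sR$ are coercive, and
$$
N(u)^2\le|s|\,|A(u,\bar u)|,\qquad \|u\|_{s,D}^2\le|s|\,|R(u,\bar u)| .
\tag{4}
$$

For $F\in L^2(D)$, the Lax–Milgram theorem gives unique $U\in H^1(\mathbb R^d)$, $V_0\in H^1_0(D)$ and $V_1\in H^1(D)$ such that
$$
A(U,w)=\int_DFw,\qquad R(V_0,w)=\int_DFw,\qquad R(V_1,w)=\int_DFw
\tag{5}
$$
for all $w$ in $H^1(\mathbb R^d)$, $H^1_0(D)$ and $H^1(D)$, respectively. Testing each equation with the conjugate of its solution and using (4), we get
$$
N(U),\ \ \|V_0\|_{s,D},\ \ \|V_1\|_{s,D}\ \le\ \|F\|_D .
\tag{6}
$$

## 3. Comparison of the transformed problems

**Proposition.** *For $\operatorname{Re}s\ge1$ and $F\in L^2(D)$,*
$$
\|U-V_0\|_{H^1(D)}\le C\varepsilon|s|^{5/2}\|F\|_D,
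\tag{7}
$$
$$
\|U-V_1\|_D+\|\delta\,\nabla(U-V_1)\|_D\le C\varepsilon^2|s|^5\|F\|_D .
\tag{8}
$$

Put
$$
\eta=|s|^2/|\mu|=\varepsilon|s|^{3/2}.
$$
We do not assume that $\eta$ is small. Fix a real function $\rho\in C_c^\infty(\mathbb R^d)$ that is positive in $\Omega$ and equals the signed distance to $\Gamma$ near $\Gamma$. Then $\rho=0$ and $\nabla\rho=n$ on $\Gamma$, and $\theta:=1-|\nabla\rho|^2$ vanishes near $\Gamma$.

**Lemma 1.** $\ \|V_1-V_0\|_{s,D}\le C\eta\|F\|_D$.

*Proof.* Since $\Delta V_0=s^2V_0-F$, Dirichlet regularity and (6) give $\|V_0\|_{H^2(D)}\le C|s|\|F\|_D$. So the function $p=\nabla\rho\cdot\nabla V_0$ satisfies
$$
\|p\|_{s,D}\le C|s|\|F\|_D,\qquad p=\partial_nV_0\ \text{ on }\Gamma .
$$
By Green's formula, $R(V_0,w)=\int_DFw+\int_\Gamma pw$ for all $w\in H^1(D)$. Therefore $Z=V_1-V_0+p/\mu$ satisfies
$$
R(Z,w)=\mu^{-1}a_D(p,w),
$$
because the two boundary integrals cancel. Taking $w=\bar Z$ and using (4), we find $\|Z\|_{s,D}\le|s||\mu|^{-1}\|p\|_{s,D}$. The lemma follows, since $V_1-V_0=Z-p/\mu$. ∎

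For $u,w\in H^1(\mathbb R^d)$, set
$$
q(u,w)=A(u,w)-R(u,w)=\int_\Omega\big(\nabla u\cdot\nabla w+(s^2+\mu^2)uw\big)-\mu\int_\Gamma uw .
$$
Define a seminorm, which depends only on the restriction to $\Omega$, by
$$
[u]^2=\int_\Omega\big(|\nabla u+\mu u\nabla\rho|^2+|c|\,|u|^2\big),\qquad c=s^2+\mu\Delta\rho+\mu^2\theta .
$$

**Lemma 2.** *For $u,w\in H^1(\mathbb R^d)$ and $g\in H^1(\Omega)$,*
$$
|q(u,w)|\le[u]\,[w],\qquad [u]\le C\,N(u),\qquad [e^{-\mu\rho}g]\le C\|g\|_{s,\Omega}.
$$

*Proof.* The outward normal of $\Omega$ is $-\nabla\rho$, so
$$
\int_\Gamma h=-\int_\Omega\operatorname{div}(h\nabla\rho)\qquad\text{for }h\in W^{1,1}(\Omega).
\tag{9}
$$
Applying this with $h=uw$ completes the square:
$$
q(u,w)=\int_\Omega\Big((\nabla u+\mu u\nabla\rho)\cdot(\nabla w+\mu w\nabla\rho)+c\,uw\Big).
$$
The first inequality is now Cauchy–Schwarz. The second follows from $|c|\le|s|^2+C|\mu|^2$.

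For the third, let $\lambda=2\operatorname{Re}\mu$, so that $1\le|\mu|\le\lambda$. On the part of $\Omega$ where $\theta\ne0$, the function $\rho$ has a positive lower bound. Hence $\lambda^2|\theta|e^{-\lambda\rho}\le C$ in $\Omega$, and
$$
[e^{-\mu\rho}g]^2=\int_\Omega e^{-\lambda\rho}\big(|\nabla g|^2+|c||g|^2\big)\le C\|g\|_{s,\Omega}^2+C\lambda\int_\Omega e^{-\lambda\rho}|g|^2 .
$$
To bound the last term, apply (9) with $h=e^{-\lambda\rho}|g|^2$ and use the trace theorem:
$$
\lambda\int_\Omega e^{-\lambda\rho}|g|^2=\int_\Gamma|g|^2+\int_\Omega e^{-\lambda\rho}\Big(\operatorname{div}(|g|^2\nabla\rho)+\lambda\theta|g|^2\Big)\le C\|g\|_{H^1(\Omega)}^2 .\qquad∎
$$

*Proof of the Proposition.*

**Step 1: extend $V_1$ into the obstacle.** Let $g$ be the image of $V_1-V_0$ under the extension operator. By Lemma 1, $\|g\|_{s,\Omega}\le C\eta\|F\|_D$. Define
$$
\widetilde V=V_1\ \text{ in }D,\qquad \widetilde V=e^{-\mu\rho}g\ \text{ in }\Omega .
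$$
The two traces agree because $V_0$ and $\rho$ vanish on $\Gamma$. So $\widetilde V\in H^1(\mathbb R^d)$, and by Lemma 2,
$$
[\widetilde V]\le C\eta\|F\|_D .
\tag{10}
$$

**Step 2: order zero.** By (5), $A(U,w)=R(\widetilde V,w)$ for every $w\in H^1(\mathbb R^d)$. Thus
$$
|A(U-\widetilde V,w)|=|q(\widetilde V,w)|\le C\eta\|F\|_D\,N(w).
$$
Taking $w=\overline{U-\widetilde V}$ and using (4), we obtain
$$
N(U-\widetilde V)\le C|s|\eta\|F\|_D .
$$
Together with Lemma 1, this proves (7). Together with Lemma 2 and (10), it gives
$$
[U]\le[U-\widetilde V]+[\widetilde V]\le C|s|\eta\|F\|_D .
\tag{11}
$$

**Step 3: order one.** Let $E=U-V_1$ in $D$. Let $W\in H^1(D)$ solve the third problem in (5) with source $\bar E$ in place of $F$, and let $\widetilde W$ be its extension from Step 1. Then $[\widetilde W]\le C\eta\|E\|_D$.

By (5), $R(V_1,W)=\int_DFW=A(U,\widetilde W)$. Since $R$ is symmetric,
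$$
\|E\|_D^2=R(E,W)=R(U,\widetilde W)-A(U,\widetilde W)=-q(U,\widetilde W)\le[U]\,[\widetilde W].
$$
Now (11) yields
$$
\|E\|_D\le C|s|\eta^2\|F\|_D=C\varepsilon^2|s|^4\|F\|_D .
$$

The gradient is handled by Caccioppoli's argument. By (5), $a_D(E,w)=0$ for all $w\in H_0^1(D)$. Take $w=\delta^2\bar E$. Since $\delta\le1$ and $|\nabla\delta|\le1$,
$$
\|\delta\nabla E\|_D^2\le|s|^2\|E\|_D^2+2\|\delta\nabla E\|_D\|E\|_D .
$$
Hence $\|\delta\nabla E\|_D\le3|s|\|E\|_D$, which proves (8). ∎

## 4. Proof of the Theorem

Call a solution of (1) *smooth* if it belongs to $C^\infty(\mathbb R;X)$ and vanishes for $t\le0$. We treat the three problems together.

**Energy estimate for smooth solutions.** We first recall the classical positivity of the kernel $k$: for real $h\in L^2(0,t)$,
$$
\int_0^t(k*h)\,h\ge0 .
\tag{12}
$$
Indeed, $k(\tau)=\pi^{-1}\int_0^\infty e^{-r\tau}r^{-1/2}\,dr$, so it suffices to treat the kernel $e^{-r\tau}$. Its convolution $y$ with $h$ satisfies $y'+ry=h$ and $y(0)=0$. Therefore $\int_0^tyh=\frac12y(t)^2+r\int_0^ty^2\ge0$.

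Let $u$ be a smooth solution, and put $\mathcal E=\|\partial_tu\|_O^2+\|\nabla u\|_O^2$. In (1), move the time derivatives onto $u$, take $w=\partial_tu$ at each time, and integrate over $(0,t)$. The contribution of $b$ is
$$
\varepsilon^{-2}\int_0^t\!\!\int_\Omega|\partial_tu|^2,\qquad 0,\qquad\text{or}\qquad \varepsilon^{-1}\int_\Gamma\int_0^t(k*\partial_tu)\,\partial_tu .
$$
All three are nonnegative, the last by (12). Hence $\mathcal E(t)\le2\int_0^t\|f\|_D\,\mathcal E^{1/2}$. It follows that $\sup_{[0,t]}\mathcal E^{1/2}\le2\int_0^t\|f\|_D$, and Cauchy–Schwarz gives (3).

**Uniqueness.** Let $u$ be a weak solution with $f=0$. For every real $\phi\in C_c^\infty(0,\infty)$, the time convolution $\phi*u$ is a smooth solution with zero source. It vanishes by (3). Hence $u=0$.

**Existence.** First let $f\in C_c^\infty((0,\infty);L^2(D))$. Its Laplace transform $F(s)=\int_0^\infty e^{-st}f(t)\,dt$ is entire, and $\|F(s)\|_D=O(|s|^{-j})$ on $\operatorname{Re}s\ge1$ for every $j$.

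Let $Y(s)$ be the relevant solution $U$, $V_0$ or $V_1$ of (5) with source $F(s)$. The operators defined by (5) are invertible and depend holomorphically on $s$, so $Y$ is holomorphic. By (6), $\|Y(s)\|_{H^1(O)}\le\|F(s)\|_D$. Therefore
$$
u(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{st}\,Y(s)\,ds
\tag{13}
$$
belongs to $C^\infty(\mathbb R;X)$. It is real because $Y(\bar s)=\overline{Y(s)}$. Moving the line of integration to $\operatorname{Re}s\to+\infty$ shows that $u(t)=0$ for $t\le0$.

Since $\int_0^\infty k(\tau)e^{-s\tau}d\tau=s^{-1/2}$, the operators $\varepsilon^{-2}\partial_t$ and $\varepsilon^{-1}\partial_t(k*\cdot)$ multiply $e^{st}$ by $\mu^2$ and $\mu$, respectively. So (5) and Laplace inversion show that $u$ is a smooth solution of (1).

For general $f\in L^2(\mathbb R_+\times D)$, approximate $f$ in $L^2$ by sources of the above kind. By (3) and the zero initial data, the corresponding solutions form a Cauchy sequence in $C([0,T];X)\cap C^1([0,T];L^2(O))$ for every $T$. The limit is a weak solution and satisfies (3). This proves (a).

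**Error estimates.** Let $f$ be as in (b). By uniqueness, all three solutions are given by (13). Put $m=4+2\ell$ and $s=1+i\omega$. The right-hand side of (7), for $\ell=0$, or of (8), for $\ell=1$, is at most $C\varepsilon^{\ell+1}|s|^{m-1}\|F(s)\|_D$. By (13), the corresponding left-hand side in (b) is therefore at most
$$
Ce^t\varepsilon^{\ell+1}\int_{\mathbb R}|s|^{m-1}\|F(s)\|_D\,d\omega
\le Ce^t\varepsilon^{\ell+1}\Big(\int_{\mathbb R}\frac{d\omega}{1+\omega^2}\Big)^{1/2}\Big(\int_{\mathbb R}\|s^mF(s)\|_D^2\,d\omega\Big)^{1/2}.
$$
By Plancherel's theorem, the last integral equals $2\pi\|e^{-t}\partial_t^mf\|^2_{L^2(\mathbb R_+\times D)}$. This proves (b). ∎

**Remark on long times.** The factor $e^t$ comes from the convenient choice of the line $\operatorname{Re}s=1$. On a line $\operatorname{Re}s=\gamma\in(0,1]$, the right-hand sides of (4) acquire a factor $1/\gamma$, and the bounds $|s|,|\mu|\ge1$ become $|s|,|\mu|\ge\gamma$. Each constant in the proof is then multiplied by a fixed power of $1/\gamma$. Choosing $\gamma=1/(1+t)$ replaces $e^t$ by a power of $1+t$. For star-shaped obstacles, the argument of [8] also passes through an unweighted bound for $\partial_t(u^\varepsilon-u_\ell)$ in $L^2(\mathbb R_+;H^1(K))$. That intermediate bound is not part of their theorem and is not claimed here.
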